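\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\scshape}
\subsectionfont{\centering}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathrel{\mathbf{R}}}
\newcommand{\lk}{\leftrightarrow}
\newcommand{\wge}{\trianglerighteq}
\newcommand{\sgt}{\vartriangleright}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\St}{\mathcal{S}}

\title{\textsc{Five Forbidden Fruits:\\ Local Tests of Restriction-Sensitive Choice}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boissonnet and Ghersengorin characterize restriction-sensitive choice (RSC) for single-valued choices from all subsets of a finite set, with axioms that involve arbitrarily long chains of choice reversals. We characterize RSC and single-peaked RSC on any set of options, with indifference allowed, whenever pairs and triples are observed. Given Expansion and a condition on ties, behavior fits the model if and only if it does so on every set of five options, and five cannot be replaced by four. We then reduce the data. If all pairs are observed, together with any other menus, both models can be tested in polynomial time. If pairs may be missing, both tests are NP-complete, and no bounded number of options suffices.
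\end{abstract}

\bigskip
``\textit{Nitimur in vetitum semper cupimusque negata.}''

\hspace*{\fill} Ovid, \textit{Amores} III.4

\bigskip
\noindent Ovid's remark, that we strive for what is forbidden and want what is denied, describes a behavior that no single preference explains. A reader ignores a controversial novel $y$ while her bookshop stocks it, and buys another book $z$. Once the novel is withdrawn, she gives up $z$ for a smuggled copy $x$. Thus $z$ is chosen from $\{x,y,z\}$ and $x$ from $\{x,z\}$. \citet{BG}, henceforth BG, model this forbidden fruit effect by \emph{restriction-sensitive choice} (RSC). The decision-maker (DM) sorts options into types, keeps the best available option of each type according to a welfare preference, and chooses among those with a reaction preference.

BG's main theorem characterizes RSC by three axioms, and a fourth yields single-peaked RSC. These results assume that there are finitely many options, that the DM is never indifferent, and that every menu is observed. Moreover, all the axioms but one refer to \emph{comparability}, which joins two options through a chain of reversals of any length. They therefore give no bound on the size of the evidence needed to reject the model.

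We remove these limitations in Section \ref{s:rsc}. For an arbitrary set of options, and with indifference allowed, we characterize RSC (Theorem \ref{t:main}) and single-peaked RSC (Theorem \ref{t:sp}) using only special cases of BG's axioms that involve short chains, and a condition on ties that is vacuous in their setting. Apart from this condition and Expansion, everything can be checked on five options at a time, and this number is optimal. We also describe all the RS-structures that rationalize a given behavior (Proposition \ref{p:id}).

These results use choices from all pairs and triples. One would like a test with no hypothesis on the data, and Section \ref{s:data} determines how far this can go (Theorem \ref{t:data}). Triples can be dispensed with: if all pairs are observed, there is a polynomial-time test, even though no reversal need appear in the data. Pairs cannot: in general the problem is NP-complete, and the smallest rejecting data set can be arbitrarily large. Section \ref{s:disc} discusses infinite menus and earlier work. Proofs are in the appendices.

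\section{Restriction-Sensitive Choice}\label{s:rsc}

\subsection{Framework}

The set of options $X$ is non-empty and may be infinite. The observed menus form a collection $\X$ of non-empty finite subsets of $X$. A \textbf{choice correspondence} $C$ assigns to each $A\in\X$ a non-empty set $C(A)\subseteq A$. Throughout this section, $\X$ contains all menus with at most three options. We write $x\succsim y$ if $x\in C\{x,y\}$, with strict part $\succ$ and symmetric part $\sim$. This relation is complete but need not be transitive. A \emph{weak order} is a complete and transitive relation.

\begin{definition}
An \textbf{RS-structure} $\St=\langle\T,\succsim_1,\succsim_2\rangle$ consists of a partition $\T$ of $X$ into \emph{types} and two weak orders on $X$. For each non-empty finite set $A$, let
\begin{equation}\label{e:rsc}
C_\St(A)=\max\big(d(A),\succsim_2\big),\qquad\text{where}\qquad d(A)=\bigcup_{T\in\T}\max(T\cap A,\succsim_1).
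\end{equation}
If $C=C_\St$ on $\X$, then $\St$ \emph{rationalizes} $C$, and $C$ is an \textbf{RSC}.
\end{definition}

BG's model is the case where $X$ is finite, $\X$ contains all non-empty subsets, and both orders are linear.

\subsection{Reactions and Links}

We adapt BG's notion of reaction to correspondences, and keep track of the third option.

\begin{definition}
Option $x$ \textbf{reacts to the absence of $y$ with witness $z$}, written $x\R_z y$, if
\[
x\in C\{x,z\},\qquad z\in C\{x,y,z\},\qquad x\notin C\{x,y,z\}.
\]
We write $x\R y$ if $x\R_z y$ for some $z$. Options $x$ and $y$ are \textbf{linked}, written $x\lk y$, if $x\R y$ or $y\R x$.
\end{definition}

The three options in a reaction are necessarily distinct. The connected components of the graph of links are BG's \emph{comparability classes}. We write $x\approx y$ when $x$ and $y$ are in the same class.

\subsection{Representations}

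The first axiom is property $\gamma$ of \citet{Sen}, which BG also use.

\paragraph{\textsc{Expansion} (Exp).} \textit{If $A_1,\dots,A_m$ and their union $A$ are in $\X$, and $x\in C(A_i)$ for every $i$, then $x\in C(A)$.}

\medskip
The second says that options chosen together stay together when the menu shrinks. It holds trivially if $C$ is single-valued.

\paragraph{\textsc{Tie Consistency} (TC).} \textit{If $A,B\in\X$, $x,y\in C(A)$ and $\{x,y\}\subseteq B\subseteq A$, then $x\in C(B)$ if and only if $y\in C(B)$.}

\medskip
BG's No-Reaction Comparability (NRC) requires $\succsim$ to be transitive on each comparability class. We require this only along three links.

\paragraph{\textsc{Local No-Reaction Comparability} (LNRC).} \textit{If $x_0\lk x_1\lk x_2\lk x_3$, with repetitions allowed, then $\succsim$ is transitive on $\{x_0,x_1,x_2,x_3\}$.}

\medskip
BG's Independent Reaction (IR) requires that $x\succ z\succ y\succ t$ imply $x\succ t$ whenever $t\not\approx x\approx y\not\approx z$. We require this only for two interlocking reactions.

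\paragraph{\textsc{Local Independent Reaction} (LIR).} \textit{If $x\R_z y$ and $z\R_y t$, then $x\succsim t$. If in addition $x\succ z$, $z\succ y$ or $y\succ t$, then $x\succ t$.}

\begin{theorem}\label{t:main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $C$ is an RSC.
\item $C$ satisfies \textbf{Exp}, \textbf{TC}, \textbf{LNRC} and \textbf{LIR}.
\item $C$ satisfies \textbf{Exp} and \textbf{TC}, and for every set $S$ of at most five options, the choices from the pairs and triples in $S$ form an RSC on $S$.
\end{enumerate}
If $C$ is a single-valued RSC, both orders can be taken to be linear. The equivalence fails, even for single-valued choices from all subsets of a finite set, if five is replaced by four in (iii) or if \textbf{LNRC} is restricted to two links.
\end{theorem}

BG's characterization follows. Indeed, suppose that $C$ is single-valued and satisfies Exp, NRC and IR. Then LNRC is immediate. If $x\R_z y$ and $z\R_y t$, then $y\succ x\succ z\succ y\succ t$ (Lemma \ref{l:triple}), so NRC gives $t\approx z\not\approx x\approx y$, and IR gives $x\succ t$. Hence LIR holds.

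The proof rests on a direct formula for the reaction preference: it is the transitive closure of the binary choices between options that are \emph{not} linked.

\paragraph{Single-Peaked RSC.} In BG's second model, the two preferences agree above a threshold in each type, and the reaction preference is single-peaked below it. An infinite type need not contain a threshold option, so we use a cut.

\begin{definition}\label{d:sp}
An RS-structure is \textbf{single-peaked} if every type splits into two possibly empty sets $U$ and $L$, with $u\succ_1 l$ for all $u\in U$ and $l\in L$, such that
\begin{enumerate}[(i)]
\item $\succsim_2$ coincides with $\succsim_1$ on $U$;
\item if $x,y,z\in L$ and $x\succsim_1y\succsim_1z$, then $y\succsim_2x$ or $y\succsim_2z$.
\end{enumerate}
An RSC is single-peaked if some single-peaked structure rationalizes it.
\end{definition}

For linear orders on a finite set, this is equivalent to BG's definition (Appendix \ref{a:sp}). The corresponding axiom involves a single witness.

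\paragraph{\textsc{Local Single-Peaked Reaction} (LSPR).} \textit{If $x\R_w t$, $z\R_w t$, $z\R_w y$ and $x\succ y$, then $y\sim w$, and $x\sim w$ or $z\sim w$.}

\medskip
Without indifference, the axiom says that the three reactions imply $y\succ x$. In words, as the best available option of a type deteriorates from $t$ to $x$ to $y$ to $z$, the type cannot lose to $w$, then win, then lose, then win again. This is a special case of BG's Single-Peaked Reaction axiom.

\begin{theorem}\label{t:sp}
An RSC is single-peaked if and only if it satisfies \textbf{LSPR}. Hence $C$ is a single-peaked RSC if and only if it satisfies \textbf{Exp} and \textbf{TC} and the choices from the pairs and triples in every set of at most five options form a single-peaked RSC. Five cannot be replaced by four. If $C$ is single-valued, the single-peaked structure can be taken to have linear orders.
\end{theorem}

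\subsection{Identification}

BG show that every type is a union of comparability classes. Together with agreement on pairs, this is the only restriction on a representation.

\begin{proposition}\label{p:id}
\begin{enumerate}[(a)]
\item Let $C$ satisfy \textbf{Exp} and \textbf{TC}. An RS-structure rationalizes $C$ if and only if it reproduces the choices from pairs and puts linked options in the same type.
\item Let $C$ be an RSC. A partition is the set of types of some rationalizing structure if and only if linked options share a block and $\succsim$ is transitive on each block.
\end{enumerate}
\end{proposition}

\section{Limited Data}\label{s:data}

Now let $X$ be finite and $\X$ arbitrary. A data set lists $X$, the observed menus, and the choices from them. Without triples, links are unobserved. Each binary cycle then has three possible explanations, one for each pair that might share a type, and these explanations must be selected consistently across all cycles.

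\begin{theorem}\label{t:data}
Consider the problem of deciding whether a data set is an RSC, and that of deciding whether it is a single-peaked RSC.
\begin{enumerate}[(a)]
\item If $\X$ contains all pairs, both problems can be solved in polynomial time.
\item In general both are NP-complete, even if $C$ is single-valued and every observed menu is a pair. This also holds if the two orders are required to be linear.
\item For every $m$, some data set of the kind in (b) is not an RSC, although its restriction to any $m$ options is a single-peaked RSC.
\end{enumerate}
\end{theorem}

Part (a) builds the reaction preference from the top down. The axioms can be checked one indifference class at a time, knowing only which options lie above and below that class, and only polynomially many such divisions are possible. Parts (b) and (c) show that neither this test nor the five-option test extends to arbitrary data, the former unless $\mathrm{P}=\mathrm{NP}$.

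\section{Discussion and Related Literature}\label{s:disc}

\subsection{Discussion of the Results}

\paragraph{Infinite menus.} BG's application to integration policies has a continuum of options in each menu. Formula \eqref{e:rsc} still makes sense for such menus. Say that $C$ is \emph{generated by triples} if, for every $A\in\X$ and $x\in A$,
\begin{equation}\label{e:gen}
x\in C(A)\iff\text{for every $y\in A$ there is $y'\in A$ with $x\in C\{x,y,y'\}$.}
\end{equation}

\begin{proposition}\label{p:inf}
Let $\X$ contain all menus with at most three options, and possibly infinite menus. Suppose that $\St$ rationalizes $C$ on the menus with at most three options. If $C$ is generated by triples, then $\St$ rationalizes $C$ on all of $\X$. The converse holds provided that every type meeting a menu has a $\succsim_1$-best option in that menu.
\end{proposition}

\paragraph{What remains open.} We do not characterize RSC on infinite menus in which some type has no best option, and we do not study continuity. When all pairs but no triples are observed, we do not know whether a test on a bounded number of options exists alongside the polynomial one.

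\subsection{Related Choice Theory Literature}

The model, the notion of reaction, and the axioms that we localize are due to BG. Lemma \ref{l:basic}(b) extends their Proposition 1. The proof of Theorem \ref{t:sp} uses their idea of ranking the options of a type by how they fare against other types.

RSC is a special case of the shortlist method of \citet{MM} and of its transitive versions \citep{AK,Horan}. In particular, \citet{Horan} shows how the rationales are revealed by reversals on small menus. \citet{AHK} extend shortlisting to correspondences. These papers concern larger classes, with no partition into types. The value of axioms that finitely many observations can falsify is discussed by \citet{CES}. The acyclicity property in our proof of Theorem \ref{t:main} is the consistency notion of \citet{Suz}.

\citet{dCR} develop tests of bounded rationality on limited data, \citet{Dem} studies the complexity of rationalization by several rationales, and \citet{AG} test shortlisting by constraint programming. The complexity of a model does not determine that of its subclasses, so Theorem \ref{t:data} needs its own argument.

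Finally, single-valued choices from all pairs form a tournament. Our proof of Theorem \ref{t:data}(a) recognizes the tournaments having an ordering in which each component of the graph of backward arcs induces a transitive subtournament. Related classes are those where this graph is a matching \citep{Liu,RSVX} or a forest, for which recognition is NP-complete \citep{AAL}. Searching for an ordering as a path through its initial segments is a standard device of dynamic programming.

\section*{Appendices}
\appendix

\section{Proofs of Section \ref{s:rsc}}

\subsection{Supporting Lemmas and Proof of Proposition \ref{p:id}(a)}

\begin{lemma}\label{l:basic}
Let $C=C_\St$.
\begin{enumerate}[(a)]
\item $\succsim$ is transitive on each type and agrees with $\succsim_2$ across types.
\item $x\R_zy$ if and only if $x$ and $y$ share a type that does not contain $z$, and $y\succ x\succsim z\succsim y$. In that case $y\succ_1x$.
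\item $C$ satisfies Exp and TC.
\item Let $x\in C(A)$ and $y\in A$, and let $y'$ be a $\succsim_1$-best option of $y$'s type in $A$. Then $d\{x,y,y'\}\subseteq d(A)$ and $x\in C\{x,y,y'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Within a type, $\succsim$ is $\succsim_1$ with ties broken by $\succsim_2$. Across types, the first stage eliminates nothing.

(b) Let $x\R_zy$ and $S=\{x,y,z\}$. Since $z\in d(S)$ and $x\in C\{x,z\}$, we have $x\succsim_2z$. As $z\in C(S)$ and $x\notin C(S)$, it follows that $x\notin d(S)$. But $x\in d\{x,z\}$, so $y$ has the type of $x$ and $y\succ_1x$. If $z$ had this type, then $z\succsim_1y\succ_1x$, contradicting $x\in d\{x,z\}$. So $d(S)=\{y,z\}$ and $z\succsim_2y$, as required. Conversely, the stated conditions give $x\succsim_2z\succsim_2y$, so $y\succ x$ forces $y\succ_1x$. Then $d(S)=\{y,z\}$, and $x\R_zy$.

(c) If $A=\bigcup_iA_i$, then $\bigcap_id(A_i)\subseteq d(A)\subseteq\bigcup_id(A_i)$, which gives Exp. If $x,y\in C(A)$ and $\{x,y\}\subseteq B\subseteq A$, then $x,y\in d(B)$ and $x\sim_2y$, which gives TC.

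(d) Both $x$ and $y'$ are in $d(A)$. If $y\in d\{x,y,y'\}$, then $y\succsim_1y'$, so $y\in d(A)$. This proves the inclusion, and $x\in C\{x,y,y'\}$ follows.
\end{proof}

\begin{lemma}\label{l:triple}
Let $C$ satisfy Exp and TC.
\begin{enumerate}[(a)]
\item If $x\R_zy$, then $y\succ x\succsim z\succsim y$ and $C\{x,y,z\}=C\{y,z\}$. In particular, $\succsim$ is not transitive on $\{x,y,z\}$.
\item If no labelling of a triple $S$ gives $x\R_zy$, then $\succsim$ is transitive on $S$ and $C(S)=\max(S,\succsim)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By TC, options chosen from the same menu are indifferent.

(a) Let $S=\{x,y,z\}$. Since $x\succsim z$ and $x\notin C(S)$, Exp gives $y\succ x$. By Exp again, $y\succsim z$ implies $y\in C(S)$. In turn, $y\in C(S)$ implies $y\sim z$. Hence $z\succsim y$, and $y\in C(S)$ if and only if $y\sim z$.

(b) The absence of a reaction means that $z\succ x$ whenever $z\in C(S)$ and $x\in S\setminus C(S)$. The options in $C(S)$ are indifferent, and at most two options remain. Both claims follow.
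\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:id}(a)}]
Necessity follows from Lemma \ref{l:basic}(b). Conversely, suppose that $\St$ reproduces $\succsim$ and puts linked options in the same type. Lemma \ref{l:triple} applies to both $C$ and $C_\St$.

Let $S$ be a triple. If $\succsim$ is transitive on $S$, both choose $\max(S,\succsim)$. Otherwise $S=\{x,y,z\}$ with $x\R_zy$ for $C$. Then $x$ and $y$ share a type, which does not contain $z$ by Lemma \ref{l:basic}(a). By Lemma \ref{l:basic}(b), $x\R_zy$ also holds for $C_\St$, so both choose $C\{y,z\}$. Thus $C$ and $C_\St$ agree on menus with at most three options.

Now let $A\in\X$ and $x\in C_\St(A)$. For $y\in A$, define $y'$ as in Lemma \ref{l:basic}(d) and put $B_y=\{x,y,y'\}$. Then $x\in C(B_y)$ for all $y$, so $x\in C(A)$ by Exp. If $y\in C(A)$, then TC gives $y\in C(B_y)=C_\St(B_y)$. Hence $y\in d(B_y)\subseteq d(A)$ and $y\succsim_2x$, so $y\in C_\St(A)$.
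\end{proof}

The next two lemmas concern only the complete relation $\succsim$. Let $\wge$ be a weak order, with strict part $\sgt$ and symmetric part $\bowtie$. Call it \emph{compatible} if $x\sim y$ implies $x\bowtie y$. A pair is \emph{discordant} if it can be labelled so that $y\succ x$ and $x\wge y$. A compatible order agrees with $\succsim$ on all other pairs. We say that $z$ is \emph{between} $x$ and $y$ if $x\wge z\wge y$ or $y\wge z\wge x$.

\begin{lemma}\label{l:build}
Let $\wge$ be compatible. Let $\T$ be a partition such that each discordant pair lies in a block and $\succsim$ is transitive on each block. Let $\succsim_1$ order the blocks linearly in any way, and agree with $\succsim$ inside each. Then $\langle\T,\succsim_1,\wge\rangle$ reproduces the choices from pairs.
\end{lemma}

\begin{proof}
Across blocks, $\wge$ agrees with $\succsim$. Inside a block, strict choices are made by $\succsim_1$, and $\wge$ breaks no tie.
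\end{proof}

\begin{lemma}\label{l:chain}
Let $\wge$ be compatible, and consider the graph whose edges are the discordant pairs.
\begin{enumerate}[(a)]
\item An intransitive triple contains an edge. If $\{x,y\}$ is the only edge in $\{x,y,z\}$, this triple is intransitive if and only if $z$ is between $x$ and $y$.
\item If $\succsim$ is transitive on every walk with three edges, then it is transitive on every connected component.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $\wge$ is transitive. For the second, let $y\succ x$ and $x\wge y$. The triple is intransitive if and only if $x\succsim z\succsim y$, that is, $x\wge z\wge y$. Since $x\wge y$, this is the same as being between $x$ and $y$.

(b) Suppose that a component contains an intransitive triple. By hypothesis the triple has at most one edge. By (a), some option is therefore between the ends of an edge, at a finite graph distance $m\geq2$ from that edge. Choose the option and the edge to minimize $m$. By (a) and the hypothesis, $m\geq3$. Minimality gives:
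\begin{equation}\label{e:min}
\text{an option at distance $2,\dots,m-1$ from an edge is not between its ends.}
\end{equation}
Let $p_0,\dots,p_m$ be a shortest path from the chosen option $p_0$ to the chosen edge $\{p_m,q\}$.

Option $p_1$ is at distance $m-1$ from $\{p_m,q\}$, so it is strictly above or strictly below both ends. The rest of the argument uses only betweenness and \eqref{e:min}, which are unchanged if $\wge$ is reversed. So assume that $p_1$ is below both. Option $p_m$ is at distance $m-1$ from $\{p_0,p_1\}$, so $p_m\sgt p_0$. Since $p_0$ is between $p_m$ and $q$, we obtain
\[
p_m\sgt p_0\wge q\sgt p_1 .
\]
Let $j\geq1$ be least such that $p_{j+1}\wge p_0$. Then $j\leq m-1$, and $p_0$ is between $p_j$ and $p_{j+1}$, at distance $j$ from this edge. By \eqref{e:min}, $j=1$. Thus $q$ is between $p_0$ and $p_1$, and also between $p_1$ and $p_2$.

The distance from $q$ to $\{p_0,p_1\}$ is at least $m-1$, hence at least $m$ by \eqref{e:min}. So $q$ is at distance at least $m$ from $p_1$ and at least $m-1$ from $p_2$. The path through $p_m$ joins $q$ to $p_2$ in $m-1$ steps. Hence $q$ is at distance exactly $m-1$ from $\{p_1,p_2\}$, contradicting \eqref{e:min}.
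\end{proof}

\subsection{Proof of Theorem \ref{t:main} and Proposition \ref{p:id}(b)}\label{a:main}

That (i) implies (iii) follows from Lemma \ref{l:basic}(c) and by restricting the structure to $S$.

\begin{proof}[Necessity of the axioms: (iii) implies (ii)]
We apply Lemma \ref{l:basic} to structures on sets of at most five options.

\textbf{LIR.} Let $x\R_zy$ and $z\R_yt$. In a structure on these options, $x,y$ have one type and $z,t$ have another. So $x\succsim_2z\succsim_2y\succsim_2t$, and $\succsim$ agrees with $\succsim_2$ on these three pairs and on $\{x,t\}$. LIR follows.

\textbf{LNRC.} If it fails, Lemma \ref{l:triple}(b) gives a reaction $x\R_zy$ inside a connected set of at most four options. So $z$ is at distance one or two from $\{x,y\}$. If $z$ is linked to $x$ or $y$ with witness $w$, a structure on $\{x,y,z,w\}$ puts $z$ in the type of $x$ and $y$. This contradicts Lemma \ref{l:basic}(b).

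Otherwise $z\lk v\lk e$ for some $v$ and some $e\in\{x,y\}$, and $z$ is not linked to $e$. Let $w$ and $w'$ be witnesses of these two links, in this order. In a structure on $\{z,v,e,w,w'\}$, the options $z,v,e$ share a type that contains neither witness. If $z\R_wv$ and $v\R_{w'}e$, then $e\succ z$ and $z\succsim_2w\succsim_2v\succsim_2w'\succsim_2e$, so $z\R_we$, a contradiction. The case $e\R v\R z$ is excluded in the same way. Two cases remain. If $z\R v$ and $e\R v$, the $\succsim_2$-lower of $w,w'$ witnesses both links. If $v\R z$ and $v\R e$, the $\succsim_2$-higher one does. Call this common witness $w^*$. A structure on $\{x,y,z,v,w^*\}$ then puts $z$ in the type of $x$ and $y$, again a contradiction.
\end{proof}

\begin{proof}[Sufficiency of the axioms: (ii) implies (i)]
Write $xDy$ if $x\succsim y$ and the two options are not linked.

\emph{Step 1: no cycle of $D$ contains a strict step.} Suppose otherwise, and take a shortest cycle $x_1Dx_2D\cdots Dx_nDx_1$ with a strict step. Its options are distinct and $n\geq3$. Any two non-consecutive options are linked. Indeed, if they were unlinked and strictly ranked, they would close one of the two arcs between them into a shorter cycle with a strict step. If they were unlinked and indifferent, they would close the arc containing the strict step.

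If $n=3$, the triple is intransitive and contains no link, contradicting Lemma \ref{l:triple}(b).

If $n=4$, both diagonals are linked, hence strictly ranked. After a rotation, the cycle reads $xDzDyDtDx$ with $y\succ x$ and $t\succ z$. The triples $\{x,y,z\}$ and $\{z,t,y\}$ are intransitive, and each contains only one link. By Lemma \ref{l:triple}, $x\R_zy$ and $z\R_yt$. Since $t\succsim x$, LIR implies that all four steps are indifferences, a contradiction.

If $n\geq5$, let $x_1\succ x_2$. For $3\leq j\leq n$, LNRC makes $\succsim$ transitive on $\{x_1,x_{j-1},x_j\}$, because of the walks
\begin{align*}
&x_2\lk x_4\lk x_1\lk x_3 &&(j=3),\\
&x_{j-1}\lk x_1\lk x_j &&(4\leq j\leq n-1),\\
&x_{n-1}\lk x_1\lk x_{n-2}\lk x_n &&(j=n).
\end{align*}
By induction, $x_1\succ x_j$ for all $j\geq2$. This contradicts $x_n\succsim x_1$.

\emph{Step 2: the reaction preference.} Let $\wge$ be the transitive closure of $D$. By Step 1, it agrees with $\succsim$ on unlinked pairs. If $x\R_zy$, then Lemma \ref{l:triple}(a) and LNRC show that $z$ is linked to neither $x$ nor $y$. So $xDzDy$, which gives $x\wge y$, while $y\succ x$. Hence $\wge$ is a compatible weak order, and its discordant pairs are exactly the links. We call it the \emph{canonical order}.

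\emph{Step 3: the structure.} By LNRC and Lemma \ref{l:chain}(b), $\succsim$ is transitive on every comparability class. Take these classes as types in Lemma \ref{l:build}. By Proposition \ref{p:id}(a), the resulting \emph{canonical structure} rationalizes $C$. If $C$ is single-valued, every step of $D$ between distinct options is strict. Then $\wge$ is linear by Step 1, and so is $\succsim_1$.
\end{proof}

\begin{proof}[Optimality]
Let $X=\mathbb{Z}/5\mathbb{Z}$. From a menu $A\neq X$, delete every $i$ such that $i-1\in A$. What remains is either one option, which is chosen, or a pair $\{i,i+2\}$, from which $i$ is chosen. From $X$, choose $0$.

On the subsets of $\{0,1,2,3\}$, these choices are rationalized by the types $\{0,1\}$ and $\{2,3\}$, with
\[
0\succ_11,\qquad 2\succ_13,\qquad 1\succ_23\succ_20\succ_22 .
\]
This structure is single-peaked, since its types have two options. By rotation, the restriction to any four options is a single-peaked RSC. So LIR holds, and Exp holds for unions other than $X$. If proper subsets have union $X$, then for each $x$ one of them contains $x-1$, and $x$ is not chosen from it. So Exp holds in general.

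The intransitive triples are the sets $\{i,i+1,i+3\}$, from which $i+3$ is chosen. Hence the links are the pairs $\{i,i+1\}$, and $\succsim$ is transitive along any two links. But an RSC would put all five options in one type, on which $\succsim$ is not transitive.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:id}(b)}]
Necessity follows from Lemma \ref{l:basic}. For sufficiency, apply Lemma \ref{l:build} to the canonical order, and then Proposition \ref{p:id}(a).
\end{proof}

\subsection{Proof of Theorem \ref{t:sp}}\label{a:sp}

We first compare the definitions, for linear orders on a finite set. BG require each type to contain an option $x^\star$ such that the orders agree weakly above $x^\star$, and condition (ii) of Definition \ref{d:sp} holds weakly below $x^\star$. Given $x^\star$, let $U$ consist of the options weakly above it. Conversely, let $U$ and $L$ be given. If $L$ is empty, take the worst option as $x^\star$, and if $U$ is empty, take the best. Otherwise, let $u$ be the $\succsim_1$-worst option of $U$ and $l$ the $\succsim_1$-best option of $L$. If $u\succ_2l$, take $x^\star=l$. If $l\succ_2u$, take $x^\star=u$: a violation of (ii) by $u,y,z$ would give a violation by $l,y,z$.

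\begin{proof}[Necessity of the axiom]
Under the hypotheses of LSPR, Lemma \ref{l:basic} shows that $t,x,y,z$ share a type that does not contain $w$. It also gives $t\succ_1x\succsim_1y\succ_1z$, and that $x$ and $z$ are weakly $\succsim_2$-above $w$, while $t$ and $y$ are weakly below. Since $t\succ_1x$ and $x\succsim_2t$, we have $x\in L$, and hence $y,z\in L$. So $y\succsim_2x$ or $y\succsim_2z$. Either inequality puts $y$, $w$ and one of $x,z$ in the same $\sim_2$-class, as LSPR requires.
\end{proof}

\begin{proof}[Sufficiency of the axiom]
Take the canonical structure and fix a type $K$. Call the options outside $K$ \emph{outsiders}. For $x,y\in K$, write $x\gg y$ if $x\sgt y$ and some outsider is between them. Note that $x'\wge x\gg y$ implies $x'\gg y$ for $x'\in K$. If $y\succ x$ in $K$, then $x\R y$ if and only if $x\wge y$. In that case the witnesses are exactly the outsiders between $x$ and $y$, by Lemma \ref{l:basic}(b). In particular, $y\succ x$ and $x\sgt y$ imply $x\gg y$.

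\emph{Step 1: $K$ contains no $t\succ x\succ y\succ z$ with $x\wge t$, $x\gg y$ and $z\sgt y$.} Call such a quadruple \emph{bad}.

Suppose first that a bad quadruple has $z\wge t$. Let $r$ be the $\wge$-lower of $x$ and $z$. There is an outsider between $r$ and $y$, and one between $r$ and $t$. Let $w$ be the higher of the two. Then $x$ and $z$ are weakly above $w$, and $t$ and $y$ are weakly below it. So $x\R_wt$, $z\R_wt$ and $z\R_wy$. By LSPR, $y\bowtie x$ or $y\bowtie z$, a contradiction.

Now take any bad quadruple, and a finite set $F\subseteq K$ that contains it and is connected by links. Replace $t$ by a $\wge$-lowest option of $\{s\in F:s\succ x\}$. The quadruple remains bad, so $t\sgt z$ by the first case. The set
\[
Z=\{s\in F: x\succ s\text{ and }t\sgt s\}
\]
therefore contains $z$, but not $x$. So some $s\in Z$ is linked to some $s'\in F\setminus Z$.

If $s\R s'$, then $t\sgt s\wge s'$. The choice of $t$ excludes $s'\succ x$. Also, $s'\sim x$ would give $s'\bowtie x\wge t$. Hence $s'\in Z$, which is false. So $s'\R s$, and $x\succ s\succ s'$. Since $s'\notin Z$, we have $s'\wge t\sgt s$. A witness of $x\R t$ is between $x$ and $s$, so $x\gg s$. Thus $(t,x,s,s')$ is bad and has $s'\wge t$, which we have excluded.

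\emph{Step 2: splitting the type.} Let $L$ be the set of $x\in K$ such that $s\succsim x$ and $s\R t$ for some $s,t\in K$. Let $U=K\setminus L$. Every option of $U$ is $\succ$-above every option of $L$. No two options of $U$ are linked, so $\wge$ agrees with $\succsim$ on $U$. Moreover,
\begin{equation}\label{e:valley}
\text{there are no $x\succ y\succ z$ in $L$ with $x\gg y$ and $z\sgt y$.}
\end{equation}
Otherwise, take $s\succsim x$ with $s\R t$. If $s\wge x$, then $(t,s,y,z)$ is bad. If $x\sgt s$, then $(t,x,y,z)$ is bad.

Let $M$ be the set of $y\in L$ such that $y\succ z$ and $z\sgt y$ for some $z\in L$, and let $N=L\setminus M$. Suppose that $y\in M$, with $z$ as above, and that $x\in L$ satisfies $x\succsim y$. Then $x\gg y$ fails: this follows from \eqref{e:valley} if $x\succ y$, and from compatibility if $x\sim y$. Since $z\gg y$, we get $z\sgt x$, so $x\in M$. Consequently:
\begin{itemize}
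\item every option of $M$ is $\succ$-above every option of $N$;
\item if $x\succsim y$ in $M$, then $x\gg y$ fails;
\item if $y\succsim z$ in $N$, then $y\wge z$.
\end{itemize}

\emph{Step 3: reordering.} Consider the options of $K$ that are not $\bowtie$-tied with an outsider. Group two of them together if no outsider is between them. This is an equivalence relation, and we call its classes \emph{gaps}. A gap contains every option of $X$ that is between two of its members. The gaps of all the types are therefore disjoint intervals of $\wge$. If $x\sgt y$ in $K$ and $x\gg y$ fails, then $x$ and $y$ share a gap.

Define $\succsim_2$ from $\wge$ by reordering each gap of each type. The options outside $M$ come first, in their order under $\wge$. The options of $M$ follow, in the reverse of $\succsim$. Then $\succsim_2$ is a weak order, and it is linear if $C$ is single-valued. It agrees with $\wge$ across types. It is compatible, because $U$, $M$ and $N$ are unions of $\sim$-classes of $K$. By Lemma \ref{l:build} and Proposition \ref{p:id}(a), the new structure rationalizes $C$.

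On $U$, the order $\succsim_2$ coincides with $\succsim$, hence with $\succsim_1$. By Step 2, $x\succsim y$ implies $y\succsim_2x$ on $M$, and $y\succsim z$ implies $y\succsim_2z$ on $N$. Now let $x\succsim y\succsim z$ in $L$. If $y\in M$, then $x\in M$ and $y\succsim_2x$. If $y\in N$, then $z\in N$ and $y\succsim_2z$. So the structure is single-peaked.
\end{proof}

The five-option statement follows from Theorem \ref{t:main}, since LSPR involves five options. The example in Appendix \ref{a:main} shows that four do not suffice.

\section{Proof of Theorem \ref{t:data}}

\begin{proof}[Proof of (a)]
Let $n=|X|$. The relation $\succsim$ is observed. A \emph{position} is a division $(P,E,Q)$ of $X$ with $E\neq\emptyset$. The position of an option $v$ in a weak order consists of the options strictly above $v$, those tied with $v$, and those strictly below $v$.

\emph{Step 1: there are few possible positions.} Suppose that an RSC on all subsets of $X$ has binary choices $\succsim$. Let $\wge$ be its canonical order, and $K$ the comparability class of $v$. Options not linked to $v$ are placed relative to $v$ by $\succsim$.

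Suppose that $B=\{u:v\R u\}$ is non-empty. Let $w$ be a $\wge$-highest option outside $K$ with $v\wge w$. Then $w$ witnesses $v\R u$ for every $u\in B$. Let $b$ be a $\succsim$-best option of $B$. We claim that
\begin{equation}\label{e:B}
B=\{u: u\succ v,\ w\succsim u,\ b\succsim u\}.
\end{equation}
Clearly $B$ is contained in the right-hand side. Take $u$ in the right-hand side. If $u\notin K$, then $u\sgt v\wge b$, so $u\succ b$, which is false. So $u\in K$, and $v\R_wu$ by Lemma \ref{l:basic}(b). This proves \eqref{e:B}. An option $u\in B$ is tied with $v$ if $v\sim w\sim u$, and is strictly below $v$ otherwise.

Symmetrically, suppose that $B'=\{u:u\R v\}$ is non-empty. Let $w'$ be a $\wge$-lowest option outside $K$ with $w'\wge v$, and let $b'$ be a $\succsim$-worst option of $B'$. Then
\[
B'=\{u: v\succ u,\ u\succsim w',\ u\succsim b'\}.
\]
An option $u\in B'$ is tied with $v$ if $u\sim w'\sim v$, and is strictly above $v$ otherwise.

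The position of $v$ is thus computed from $\succsim$, $v$, $(w,b)$ and $(w',b')$, where a pair is omitted if the corresponding set is empty. Trying all possibilities gives a list of at most $n(n^2+1)^2$ \emph{candidate} positions. This list depends only on $\succsim$, and contains every position of every such canonical order.

\emph{Step 2: testing a position.} Given $(P,E,Q)$, call a pair \emph{visible} unless it is contained in $P$ or in $Q$. The position determines the order on visible pairs, and hence which of them are discordant. For $x\in E$, write $y\mathrel{\widehat{\mathbf R}_x}y'$ if $y'\succ y\succsim x\succsim y'$ and neither $\{x,y\}$ nor $\{x,y'\}$ is discordant. The position \emph{passes} if the following hold.
\begin{enumerate}[(T1)]
\item No option of $E$ is $\sim$-indifferent to an option outside $E$.
\item $\succsim$ is transitive on every walk of three visible discordant pairs.
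\item For every $x\in E$ and every observed $A\ni x$, we have $x\in C(A)$ if and only if, for each $y\in A$ with $y\succ x$, some $y'\in A$ satisfies $y\mathrel{\widehat{\mathbf R}_x}y'$.
\item (For the single-peaked problem only.) LSPR holds for every $w\in E$, with $\widehat{\mathbf R}_w$ in place of $\mathbf R_w$.
\end{enumerate}
Form a directed graph with an arc from $P$ to $P\cup E$ for each passing candidate. Accept if it has a path from $\emptyset$ to $X$. All of this takes polynomial time. A path defines a weak order $\wge$, whose successive indifference classes are the sets $E$.

\emph{Step 3: the meaning of (T3) and (T4).} Let $\wge$ be any compatible order such that $\succsim$ is transitive on each component of its graph of discordant pairs. Let $\St$ be the structure of Lemma \ref{l:build} with these components as types.

Then $\widehat{\mathbf R}$, computed from the positions in $\wge$, is the reaction relation of $C_\St$. One inclusion follows directly from Lemma \ref{l:basic}(b). For the other, let $y\mathrel{\widehat{\mathbf R}_x}y'$. The triple is intransitive, so $\{y,y'\}$ is discordant by Lemma \ref{l:chain}(a), and $x$ is in another component. Lemma \ref{l:basic}(b) gives $y\R_xy'$.

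Moreover, $x\in C_\St(A)$ if and only if, for each $y\in A$ with $y\succ x$, some $y'\in A$ satisfies $y\R_xy'$. Sufficiency follows from Exp. For necessity, take $y'$ as in Lemma \ref{l:basic}(d). Then $x\in C_\St\{x,y,y'\}$, and TC excludes $y$ from this set, so $y\R_xy'$.

Therefore (T3) holds at all positions of $\wge$ if and only if $C_\St=C$ on $\X$. Likewise, (T4) holds at all positions if and only if $C_\St$ satisfies LSPR.

\emph{Step 4: correctness.} If the data form an RSC, extend them to all subsets by a rationalizing structure, and take the canonical order of this extension. Its positions are candidates by Step 1. They satisfy (T1) by compatibility, (T2) by LNRC, and (T3) by Step 3. If the rationalizing structure is single-peaked, they also satisfy (T4). So the algorithm accepts.

Conversely, let a path define $\wge$. This order is compatible by (T1). Suppose that a walk of three discordant pairs contains an intransitive triple. If two pairs of the triple are discordant, both are visible at the position of their common option, contradicting (T2). Otherwise, by Lemma \ref{l:chain}(a), the triple has exactly one discordant pair $\{x,y\}$, and its third option $z$ is between $x$ and $y$. The fourth option $v$ of the walk is then discordant with $z$ and with some $e\in\{x,y\}$. A $\wge$-median of $z,v,e$ is between any two of these three options, hence also between $x$ and $y$. At its position, the pairs $\{z,v\}$, $\{v,e\}$ and $\{x,y\}$ are all visible. This again contradicts (T2).

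By Lemma \ref{l:chain}(b), $\succsim$ is transitive on each component. By Step 3, the data form an RSC. If (T4) was imposed, Theorem \ref{t:sp} shows that it is single-peaked.
\end{proof}

\begin{proof}[Proof of (b)]
A structure, together with the sets $U$ in the single-peaked case, is a certificate. So both problems are in NP. We reduce from the problem of deciding whether a graph has a proper colouring with three colours, which is NP-complete \citep{GJS}.

Let $H$ be a graph whose vertex set $V$ is linearly ordered and disjoint from the set of colours $\{1,2,3\}$. There are three kinds of options:
\begin{itemize}
\item a \emph{hub} $h_i$ for each $i\in V\cup\{1,2,3\}$;
\item for each $v\in V$ and each colour $k$, a \emph{member} $a_{v,k}$ with hub $h_v$ and a member $b_{v,k}$ with hub $h_k$;
\item three \emph{auxiliaries} $z_1^s,z_2^s,z_3^s$ for each member $s$.
\end{itemize}
Write $x\to y$ for the observation $C\{x,y\}=\{x\}$. The data are as follows.
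\begin{enumerate}[(G1)]
\item For each member $s$ with hub $h$: $h\to s$; $s\to z_j^s\to h$ for $j=1,2,3$; and $z_1^s\to z_2^s\to z_3^s\to z_1^s$.
\item For each $v\in V$: $a_{v,1}\to b_{v,1}\to a_{v,2}\to b_{v,2}\to a_{v,3}\to b_{v,3}\to a_{v,1}$.
\item For each edge $\{u,v\}$ of $H$ with $u<v$: $a_{v,1}\to h_u\to h_v$.
\end{enumerate}

Suppose that some structure rationalizes the data. By Lemma \ref{l:basic}(a), no directed cycle lies within a type, and every directed cycle has an arc within a type.

We claim that each member $s$ has the type of its hub $h$. If not, the cycle $h\to s\to z_j^s\to h$ puts each $z_j^s$ in the type of $h$ or in that of $s$. The three auxiliaries do not all share a type. So their cycle has an arc $z\to z'$ with $z$ in the type of $h$ and $z'$ in the type of $s$. Then no arc of $h\to s\to z\to z'\to h$ lies within a type, a contradiction.

By (G2), each $h_v$ therefore shares a type with some $h_k$. Give $v$ such a colour $k$. For an edge with $u<v$, the cycle $h_v\to a_{v,1}\to h_u\to h_v$ shows that $h_u$ and $h_v$ have different types. So the colouring is proper.

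Conversely, take a proper colouring. For each colour $k$, form a type $T_k$ from $h_k$, the hubs of the vertices of colour $k$, and all the members with these hubs. The other types are the sets $\{z_1^s,z_2^s\}$ and $\{z_3^s\}$. Choose a linear order $\succ_2$ with members above auxiliaries and auxiliaries above hubs, such that $h_u\succ_2h_v$ for vertices $u<v$, and $z_2^s\succ_2z_3^s\succ_2z_1^s$ for each $s$. For $v$ of colour $k$, also require, with indices modulo 3,
\[
a_{v,k+1}\succ_2b_{v,k+1}\succ_2a_{v,k+2}\succ_2b_{v,k+2}\succ_2b_{v,k}\succ_2a_{v,k}.
\]
On $T_k$, let $\succ_1$ rank the hubs first, in the order $\succ_2$, and then the members, in the reverse of $\succ_2$. Let $z_1^s\succ_1z_2^s$, and extend $\succ_1$ to a linear order on all options.

The observed arcs within types are $h\to s$, $z_1^s\to z_2^s$, and $a_{v,k}\to b_{v,k}\to a_{v,k+1}$ for $v$ of colour $k$. They all agree with $\succ_1$. All other arcs agree with $\succ_2$. The structure is single-peaked: in $T_k$, take $U$ to be the hubs and $L$ the members.
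\end{proof}

\begin{proof}[Proof of (c)]
Let $H$ consist of an odd cycle of length greater than $m$, and one further vertex adjacent to all the others. This graph is not 3-colourable, but becomes so when any vertex is deleted. The data set built from $H$ in (b) is therefore not an RSC. Each option other than $h_1,h_2,h_3$ was created for exactly one vertex. So any $m$ options avoid all the options of some vertex $v$. The observations among them belong to the data set built from $H-v$, which is a single-peaked RSC.
\end{proof}

\section{Proof of Proposition \ref{p:inf}}

\begin{proof}
Let $G(A)$ be the set of $x\in A$ that satisfy the right-hand side of \eqref{e:gen}. If $x\in G(A)$, no $y\in A$ eliminates $x$ at the first stage, so $x\in d(A)$. Each $y\in d(A)$ survives the first stage in every $\{x,y,y'\}\subseteq A$, so $x\succsim_2y$. Thus $G(A)\subseteq C_\St(A)$. If every type meeting $A$ has a best option there, the proof of Lemma \ref{l:basic}(d) gives the reverse inclusion. This proves the converse statement.

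Now suppose that $C(A)=G(A)$. Pick $x\in G(A)$, and let $x'\in C_\St(A)$. Then $x'\in d(A)$ and $x'\sim_2x$. Fix $y\in A$. If $y$ has the type of $x'$, or if $x'\succsim_2y$, then $x'\in C\{x',y\}$. Otherwise $y\succ_2x$. Take $y'\in A$ with $x\in C\{x,y,y'\}$. In this menu, $y$ must be eliminated by an option $e$ of its type that survives the first stage, so $x\succsim_2e$. Then $d\{x',y,e\}=\{x',e\}$, and $x'\in C\{x',y,e\}$. Hence $x'\in G(A)$, and $C(A)=C_\St(A)$.
\end{proof}

\end{document}
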